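\documentstyle[preprint,prd,aps,eqsecnum]{revtex}
\begin{document}
\title{Color Relations for Gluon Amplitudes at \\
Arbitrary Loop Order and Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study the linear relations that group theory imposes on the multi-trace
partial amplitudes of $n$ gluons at $L$ loops. We derive identities valid for
all $n$ and all $L\ge2$, and use them to prove the all-loop relations that were
obtained for $n\le6$ under an unproved assumption. We then show that, once $L$
exceeds a fixed multiple of $n$, every relation reduces, modulo reflection and
$U(1)$ decoupling, to one among the coefficients of $N^0$ and $N^1$ alone.
\end{abstract}

\section{INTRODUCTION}
Much of the simplicity of gluon scattering becomes visible only after color is
separated from kinematics. When an amplitude is expanded in traces of color
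matrices, many of the partial amplitudes turn out to be linear combinations of
the others. At tree level these are the Kleiss-Kuijf relations \cite{KK}, and at
one loop the double-trace amplitudes are sums of single-trace ones
\cite{BK,DDM}. Kim and Nair \cite{KN} gave a functional form of the
Berends-Giele recursion \cite{BG} that holds to all loop orders and used it to
prove the one-loop relation. They closed by asking whether the multi-trace
coefficients at higher orders are related in a similar way. The recursion has
since been developed considerably \cite{rec}. It is the question about color
that concerns us here.

Beyond one loop, complete lists of relations have been proposed only for small
numbers of gluons. At two loops the relations have been studied through $n=8$
\cite{FJH,Dunbar}, and the one-loop relation is known to have no direct analogue
\cite{FJH}. At all loop orders, Naculich \cite{Nac} and Edison and Naculich
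\cite{EN5,EN6} found the relations for $n=4,5,6$. They assumed that every color
factor is a combination of those obtained by attaching rungs between the
external legs of lower-loop graphs. This assumption is still made in the more
recent four-point analysis of Ref.~\cite{NO}.

In this paper we treat all $n$ at once, with no such assumption. In Sec.~III we
derive identities for the $N^0$ terms of the $U(N)$ trace expansion at every
$L\ge2$. In Sec.~IV we show that, together with $U(1)$ decoupling, they give
exactly the relations of Refs.~\cite{Nac,EN5,EN6} for $n=4,5$, $L\ge2$ and for
$n=6$, $L\ge3$. The last two sections limit what other relations can exist. At
any loop order, an $SU(N)$ amplitude multiplying $N^k$ with $k\ge2n-3$ enters no
relation except reflection. Our main result is that for $L\ge Cn$, with $C$ an
absolute constant, all relations other than reflection and decoupling can be
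written in terms of the $N^0$ and $N^1$ coefficients, however large $n$ is. We
do not obtain the complete list of these remaining relations for $n\ge7$.

Several of our tools come from the theory of knot invariants. These are the
expansion of a color factor in surfaces \cite{BN}, the vanishing of multiloop
graphs for $gl(1|1)$ \cite{FKV}, and Vogel's use of ladders and vertex
insertions \cite{Vogel}.

\section{THE TRACE EXPANSION OF COLOR FACTORS}
Let $X_1,\ldots,X_n$, with $n\ge4$, be the $N\times N$ color matrices of the
gluons. The color factor of a cubic graph has ${\rm Tr}\,X[Y,Z]$ at each vertex
and $\sum_aT^a\otimes T^a$ on each internal line, where
${\rm Tr}\,T^aT^b=\delta^{ab}$. A vertex vanishes when one argument is the unit
matrix, so the internal sums may run over either $U(N)$ or $SU(N)$. Let $W_L$ be
the rational span of the color factors of connected cubic graphs with $n$ legs
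and $L$ loops. Such graphs have $2L+n-2$ vertices.

In color space a ghost vertex is a cubic vertex, and a quartic vertex is a sum
of pairs of cubic ones. The $L$-loop currents and amplitudes generated by the
recursion of Ref.~\cite{KN} are therefore combinations of elements of $W_L$ with
kinematic coefficients. As in Ref.~\cite{Nac}, a {\em relation} will mean a
linear relation with constant coefficients that holds on all of $W_L$.

For $\sigma\in S_n$, let $T_\sigma$ be the product, over the $c(\sigma)$ cycles
of $\sigma$, of the traces ${\rm Tr}(X_iX_{\sigma(i)}\cdots)$. The $U(N)$ Fierz
identities give
\begin{equation}\label{exp}
{\cal A}=\sum_{\sigma\in S_n}\sum_{k\ge0}N^kA_k(\sigma)\,T_\sigma\,.
\end{equation}
The $T_\sigma$ are independent for $N\ge n$, so we may regard $N$ as an
indeterminate. We call $w=k+c(\sigma)$ the weight of a term. It is the number of
faces of the corresponding double-line graph, so Euler's formula gives
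\begin{equation}\label{weight}
w\le L+1\,,\qquad w\equiv L+1\ \ ({\rm mod}\ 2)\,.
\end{equation}

Every color factor has two elementary properties. It is unchanged under the
reflection $X_i\to-X_i^T$ of all legs, that is,
$A_k(\sigma^{-1})=(-1)^nA_k(\sigma)$. It also obeys $U(1)$ decoupling: it
vanishes when any $X_i=1$. We denote by ${\cal U}$ the space of all expressions
(\ref{exp}) with these two properties, and by ${\cal U}_L$ the subspace obeying
(\ref{weight}). Thus $W_L\subset{\cal U}_L$. An element of ${\cal U}$ can also be
written as
\begin{equation}\label{sun}
{\cal A}={\sum_\sigma}'\sum_kN^kA_k(\sigma)\,\bar T_\sigma\,,
\end{equation}
where the prime restricts the sum to permutations without fixed points and
$\bar T_\sigma$ is $T_\sigma$ evaluated on the traceless parts of the $X_i$. The
coefficients in (\ref{sun}) are the $SU(N)$ partial amplitudes.

We shall need to compare different loop orders. A bubble inserted in a line
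gives a factor $2N$, so $NW_L\subset W_{L+1}$, and we count each factor of $N$ as
one loop. A rung between two lines is the operator
\begin{equation}
t(X\otimes Y)=\sum_a[T^a,X]\otimes[T^a,Y]\,.
\end{equation}
It annihilates $1\otimes Y$ and $X\otimes1$. On the product of two adjoint
representations it is diagonalizable, with the following eigenvalues
\cite{Cvit}: $-2N$ on the singlet, $-N$ on the two adjoints, $0$ on the rest of
the antisymmetric part, and $\pm2$ on the two remaining symmetric
representations, of dimensions $N^2(N\mp1)(N\pm3)/4$. Hence
\begin{equation}\label{K}
K\equiv t(t+N)(t+2N)\qquad{\rm obeys}\qquad t^2K=4K\,.
\end{equation}
A combination of $L$-loop graphs that contains $K$ therefore lies in $W_{L+2j}$
for every $j\ge0$.

One consequence, which goes back to Vogel \cite{Vogel}, is
\begin{equation}\label{raise}
NW_L\subset W_{L+1+2j}\,,\qquad j\ge0\,.
\end{equation}
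To see it, close one line of $K$ into a loop and attach a leg to that loop. The
result is a three-loop invariant with three legs. It is even under reflection,
so it is a multiple of the vertex $f$. Contracting with a second vertex shows
that the multiple is, up to sign,
\begin{equation}
\frac{{\rm Tr}\,(Kt)}{2N(N^2-1)}=2N(N^2+6)\,.
\end{equation}
By (\ref{K}), $N(N^2+6)f$ is then a combination of graphs with $2j+3$ loops, for
any $j$. If $Nf$ can be written with $2j+1$ loops, it follows that
$6Nf=N(N^2+6)f-N^2(Nf)$ can be written with $2j+3$ loops. Induction on $j$,
applied at any one vertex of a graph, gives (\ref{raise}).

\section{IDENTITIES FOR THE $N^0$ AMPLITUDES}
Let $I$ and $J$ be any two subsets of $\{1,\ldots,n\}$ of the same size. If
$\sigma(I)=J$, let ${\rm sgn}(\sigma|_I)$ be the sign of the bijection $I\to J$,
with both sets in increasing order. For all $n$ we have
\begin{equation}\label{hook}
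\sum_{\sigma:\ \sigma(I)=J}{\rm sgn}(\sigma|_I)\,A_0(\sigma)=0\,,\qquad L\ge2\,.
\end{equation}

For the proof, evaluate a graph in the superalgebra $gl(1|1)$. The Fierz
identities keep their form, with supertraces in place of traces and with $N=0$.
The graph thus equals $\sum_\sigma A_0(\sigma)T_\sigma$. Take the basis $1$,
$D={\rm diag}(1,-1)$, $\psi_\pm$. The only nonzero vertex joins $D$, $\psi_+$ and
$\psi_-$. The bosonic part of the propagator is
$\frac12(1\otimes D+D\otimes1)$, and it vanishes between two vertices. The $D$ at
each vertex must therefore be an external leg. This requires $2L+n-2\le n$, so
every graph with $L\ge2$ vanishes \cite{FKV}.

Now $T_\sigma$ is the supertrace of $X_1\otimes\cdots\otimes X_n$ against the
permutation of the factors of $({\bf C}^{1|1})^{\otimes n}$. Since the $X_i$ are
arbitrary, $\sum_\sigma A_0(\sigma)\sigma$ acts as zero on this space. Its basis
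vectors are labelled by the set $I$ of fermionic factors, and $\sigma$ maps
$|I\rangle$ to ${\rm sgn}(\sigma|_I)|\sigma(I)\rangle$. The matrix elements give
(\ref{hook}).

As an example, take $n=4$, $L$ even, $I=\{1\}$ and $J=\{2\}$. Then
(\ref{hook}) reads $A_0(1234)+A_0(1243)+A_0\big((12)(3)(4)\big)=0$. Eliminating
the last term by decoupling gives Eq.~(4.14) of Ref.~\cite{EN6}, which does not
follow from decoupling alone.

A second family of identities holds for every $\sigma$ and every $L$:
\begin{equation}\label{alt}
\sum_{\rho\in S_n}{\rm sgn}(\rho)\,A_0(\rho\sigma\rho^{-1})=0\,.
\end{equation}
It has content when the cycles of $\sigma$ have distinct odd lengths. To derive
it, we antisymmetrize by setting all arguments equal to
$X=\sum_i\theta_iX_i$, with Grassmann $\theta_i$, as in Ref.~\cite{Rosset}. Then
${\rm Tr}\,X^{2j}=0$ for $j\ge1$, and the traces $\xi_k={\rm Tr}\,X^k$ with odd
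$k$ anticommute. Reversal of the trace multiplies $\xi_k$ by
$(-1)^{k(k-1)/2}$. Under a shift $X\to X+\theta1$,
\begin{equation}\label{shift}
\delta X^{2j}=0\,,\quad\delta X^{2j+1}=\theta X^{2j}\,,\quad
\delta\xi_1=N\theta\,,\quad\delta\xi_k=0\ \ (k\ge3)\,.
\end{equation}

Open one of the two index lines of an internal propagator. This writes the color
factor as ${\rm Tr}\,F$, where $F$ is a matrix-valued polynomial in the $X_i$,
their traces and $N$. Each leg still ends on a vertex, so $F$ is invariant under
shifts. After antisymmetrization $F=\sum_kc_kX^k$, with $c_k$ polynomial in $N$
and the $\xi$'s. The coefficient of $X^{2j}$ in $\delta F=0$ gives
$c_{2j+1}=\pm N\,\partial c_{2j}/\partial\xi_1$. Therefore
${\rm Tr}\,F=Nc_0+\sum_jc_{2j+1}\xi_{2j+1}$ is divisible by $N$, which is
(\ref{alt}).

The identities (\ref{alt}) go beyond (\ref{hook}). In $gl(1|1)$, with
$X=aD+b1+\alpha\psi_++\beta\psi_-$, one finds
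\begin{equation}\label{xi}
\xi_k=2k\,a\,(\alpha\beta)^{(k-1)/2}\,,
\end{equation}
where $a$ and $b$ anticommute while $\alpha$ and $\beta$ commute. Since $a^2=0$,
the ten-gluon structure $\xi_3\xi_7$ obeys (\ref{hook}). It lies in ${\cal U}_L$
for all odd $L$, but it violates (\ref{alt}).

There is also a third family. Evaluate a graph in $gl(2|2)$ with supertraceless
$X_i$. The part of the propagator containing $1$ again drops out, so the result
is the color factor for $psl(2|2)$. This algebra has an outer $SL(2)$ of
automorphisms which preserve the metric \cite{Serg}. Hence
\begin{equation}\label{psl}
\sum_\sigma A_0(\sigma)T_\sigma\,\Big|_{psl(2|2)}\quad
\mbox{is invariant under the outer }SL(2)\,.
\end{equation}
To see that this is a further condition, consider the fourteen-gluon structure
$\xi_5\otimes\xi_5\otimes K$, with the factors on disjoint sets of legs. It lies
in ${\cal U}_L$ for even $L\ge4$. It obeys (\ref{hook}) because $K$ has two
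loops, and (\ref{alt}) because $\xi_5^2=0$. On $psl(2|2)$, $K=t^3$ is invariant
and nonzero, since $t=\pm2$ on the square of an even root vector. Also
$\xi_5\ne0$, as one sees from (\ref{xi}) by embedding $gl(1|1)$ in $sl(2|2)$.
Thus (\ref{psl}) would force $\xi_5$ to be $SL(2)$ invariant. But reflection is
the product of an inner automorphism and an element of $SL(2)$, and it changes
the sign of $\xi_5$. So this structure violates (\ref{psl}).

\section{COUNTING THE RELATIONS}
We first count the relations that decoupling imposes on the $SU(N)$ amplitudes,
taking reflection as given. Let $\partial_i$ be the operation of setting
$X_i=1$. It preserves the weight and commutes with $\sigma\to\sigma^{-1}$. Let
${\cal C}^j$ be the direct sum, over all choices of $j$ omitted legs, of the
trace polynomials in the remaining legs that have the sign $(-1)^n$ under
$\sigma\to\sigma^{-1}$. With the usual alternating signs, the $\partial_i$ make
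${\cal C}^0\to{\cal C}^1\to\cdots\to{\cal C}^n$ a complex whose zeroth cohomology
is ${\cal U}$.

The higher cohomology is totally antisymmetric in the legs. To show this, we
enlarge the complex to include both signs under $\sigma\to\sigma^{-1}$, and take
the part symmetric in legs 1 and 2. Terms in which both legs are omitted drop
out, and $\partial_1$, $\partial_2$ reduce to a single map. This map has the
right inverse
\begin{equation}
x(X)\ \to\ x(X_1\circ X_2)\,,\qquad X_1\circ X_2={\textstyle\frac12}\{X_1,X_2\}\,,
\end{equation}
which commutes with the other $\partial_i$. Its kernel is a complex in the
directions $i\ge3$, and it suffices to show that each of its two terms is exact
in positive degree in those directions. Before symmetrization, the substitution
$X_1\to X_1X_i$ is a right inverse of $\partial_i$ that commutes with the
remaining $\partial_{i'}$, $i'\ge3$. Taking kernels one direction at a time gives
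this exactness, and it passes to the symmetric part. Every transposition thus
acts as $-1$ on the higher cohomology.

By (\ref{shift}), the differential on the antisymmetric part is proportional to
$N\partial/\partial\xi_1$. The $j$-th cohomology, for $j\ge1$, is therefore
spanned by the products of $\xi_3,\xi_5,\ldots$ on $n-j$ legs, with no factor of
$N$.

Let $g_m(z)$ count the independent nonzero combinations
$T_\sigma+(-1)^nT_{\sigma^{-1}}$ on $m$ legs without fixed points, each with a
factor $z^{c(\sigma)}$. Let $h_m(z)$ count in the same way the products of
$\xi_3,\xi_5,\ldots$ on $m$ legs whose sign under reversal is $(-1)^n$. The Euler
characteristic of the complex, graded by weight, is
$\sum_j{n\choose j}(z-1)^jg_{n-j}/(1-z)$. Its $j=0$ term counts the $SU(N)$
amplitudes. The number of decoupling relations of weight $w$ is thus the
coefficient of $z^w$ in
\begin{equation}\label{Delta}
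\Delta_n(z)=\sum_{j=1}^n{n\choose j}(z-1)^{j-1}g_{n-j}(z)
+\sum_{j=1}^n(-1)^jh_{n-j}(z)\,.
\end{equation}
For even $n$ we have $g_0,\ldots,g_5=1,\,0,\,z,\,z,\,3z+3z^2,\,12z+10z^2$. For
odd $n$ we have $g_0,\ldots,g_6=0,\,0,\,0,\,z,\,3z,\,12z+10z^2,\,60z+65z^2$. This
gives
\begin{eqnarray}
\Delta_4&=&z+3z^2+z^3\,,\qquad\Delta_5=6z+10z^2\,,\nonumber\\
\Delta_6&=&36z+55z^2+30z^3+10z^4+z^5\,,\nonumber\\
\Delta_7&=&239z+392z^2+210z^3+35z^4\,.
\end{eqnarray}
The numbers 36, 30 and 239 agree with the ranks computed in Ref.~\cite{Dunbar}.

The number of further relations supplied by (\ref{hook}) is the dimension of the
space of $gl(1|1)$ values of ${\cal U}_L$. We bound it from below. For even $L$,
${\cal U}_L$ contains the tree graphs. Write
$X_i=a_i(D+\alpha_i\psi_++\beta_i\psi_-)$, now with Grassmann $\alpha_i,\beta_i$.
A chain with legs $i,j$ at one end and $k,l$ at the other is proportional to
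\begin{equation}
a_1\cdots a_n\big[(\alpha_i-\alpha_j)(\beta_k-\beta_l)
+(-1)^n(\alpha_k-\alpha_l)(\beta_i-\beta_j)\big]\,.
\end{equation}
For $n=4,5,6$ these span the irreducible $S_n$ representations $(2,2)$,
$(3,1,1)$ and $(4,2)$, of dimensions 2, 6 and 9.

For odd $L$ and even $n$, ${\cal U}_L$ contains the one-loop ring, whose value is
a nonzero multiple of $a_1\cdots a_n$. For $n=6$ it also contains the ten
products $f\otimes f$ of two vertices, which have four fermionic legs. They form
the representation $(2,2,2)\oplus(2,1^4)$. The first component survives in
$gl(1|1)$ because $f(X_1,X_2,X_3)^2\ne0$. The second survives because
$\xi_3\,{\rm Str}(DX^2)\ne0$, by (\ref{xi}).

Adding these numbers to the coefficients of $\Delta_n$ allowed by
(\ref{weight}), we have proved at least the following numbers of independent
relations:
\begin{equation}\label{table}
\begin{array}{l|cc}
&L\ {\rm even}&L\ {\rm odd}\\ \hline
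n=4,\ L\ge2&2+2=4&3+1=4\\
n=5,\ L\ge2&6+6=12&10+0=10\\
n=6,\ L\ge3&\ 67+9=76\ &\ 65+11=76
\end{array}
\end{equation}
References \cite{Nac,EN5,EN6} show that, in the same ranges of $L$, the graphs
built by attaching rungs span subspaces of the $SU(N)$ trace space of
codimension 4; 12 and 10; and 76. These subspaces are contained in $W_L$, so by
(\ref{table}) they equal $W_L$. This proves the rung assumption in these cases,
and shows that reflection, decoupling and (\ref{hook}) are all the relations.

The counting also has a consequence for seven gluons. The 360 single-trace $N^0$
amplitudes obey 239 decoupling relations. They obey one more by (\ref{alt}),
since $\xi_7$ satisfies decoupling. The remaining 120 dimensions are those
spanned by the trees. These amplitudes therefore satisfy the Kleiss-Kuijf
relations at every even loop order, as was known at two loops \cite{FJH,EN6}.

\section{HIGH POWERS OF $N$}
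Write $\bar T^+_\sigma=\bar T_\sigma+(-1)^n\bar T_{\sigma^{-1}}$, where $\sigma$
has no fixed points. For every $n$ and $L$ we have
\begin{equation}\label{high}
N^k\bar T^+_\sigma\in W_L\qquad
\mbox{if $k\ge2n-3$ and (\ref{weight}) holds.}
\end{equation}
The corresponding $SU(N)$ amplitudes thus enter no relation other than
reflection. In particular, for $L\ge2n-2$ the leading double-trace amplitudes are
independent of all the others, in contrast with the one-loop case.

In the proof all lines carry traceless matrices, and we also allow the vertex
$d={\rm Tr}\,X\{Y,Z\}$. Let $e$ denote two unconnected lines, regarded as
$N^2-1$ times the projector on the singlet. Let $dd$ denote two $d$ vertices
joined by a line, which is $2(N^2-4)/N$ times the projector on the symmetric
adjoint. With $\tau$ the exchange of two lines, the eigenvalues of $t$ give
\begin{equation}
8N^2e=t(t^2-4)(t+N)\,,\qquad N^3dd=-(1+\tau)\,t(t^2-4)(t+2N)\,.
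\end{equation}
The right hand sides consist of one-loop and three-loop graphs. By
(\ref{raise}), $N^3e$ and $N^4dd$ are therefore combinations of connected graphs
with ten $f$ vertices.

Now reduce the traces in $\bar T_\sigma$ by repeated use of
\begin{equation}
XY={\textstyle\frac12}[X,Y]+{\textstyle\frac12}\{X,Y\}_0
+\frac1N{\rm Tr}(XY)\,,
\end{equation}
where the subscript denotes the traceless part. Each term is $N^{-j}$ times a
product of $r=c(\sigma)+j$ trees with $f$ and $d$ vertices, $n-2r$ vertices in
all. Since $d$ is odd under reflection, only terms with an even number $2p$ of
$d$ vertices survive in $\bar T^+_\sigma$. We join the trees into one connected
graph by $r-1$ uses of $N^3e$.

Next we remove the $d$ vertices. Choose two of them that are joined by a path
containing only $f$ vertices. The identity
\begin{equation}
d([X,Y],Z,Z')=-d(Y,[X,Z],Z')-d(Y,Z,[X,Z'])\,,
\end{equation}
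with $Y$ along the path, shortens the path by one step. It keeps the graph
connected and does not change the number of vertices. When the two $d$ vertices
have become adjacent, we replace them by the expression for $N^4dd$. After $p$
replacements only $f$ vertices remain.

The power of $N$ that has been used is
\begin{equation}
k_0=j+3(r-1)+4p\le2n-3-c(\sigma)\le2n-4\,,
\end{equation}
since $2p\le n-2r$. The final graphs have $n-2r+10(r-1)+8p$ vertices, and so
$k_0+c(\sigma)-1$ loops. Multiplying by $N^{k-k_0}$, with $k>k_0$, and using
(\ref{raise}) gives (\ref{high}).

\section{REDUCTION TO THE TWO LOWEST POWERS OF $N$}
The threshold in (\ref{high}) grows with $n$. In the $U(N)$ expansion
(\ref{exp}) it can be replaced by a fixed one. There is an absolute constant $C$
such that, for all $n\ge4$,
\begin{equation}\label{main}
{\cal A}\in{\cal U}_L\,,\quad A_0=A_1=0\quad\Longrightarrow\quad{\cal A}\in W_L\,,
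\qquad L\ge Cn\,.
\end{equation}
Equivalently, a linear form that vanishes on $W_L$ is the sum of one that
vanishes on ${\cal U}_L$ and one that depends only on the $A_0(\sigma)$ and
$A_1(\sigma)$. This is the statement made in the Introduction.

The idea of the proof is to introduce a constant background $E$ that breaks the
gauge group. Some gluons then behave as quarks, and their loops produce
arbitrary traces. Averaging over $E$ restores the symmetry, and the average can
itself be written in terms of graphs at the cost of a fixed power of $N$.

Let ${\cal Z}$ be the space of trace polynomials whose parts of even and of odd
weight each lie in $W_L$ for all sufficiently large $L$ of the appropriate
parity. It is closed under multiplication by $N$. It contains every combination
of connected graphs in which $K$ occurs, and by (\ref{high}) it contains
$N^{2n-3}{\cal U}$. We shall show that $N^2{\cal U}\subset{\cal Z}$.

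We first consider graphs whose $m\ge1$ legs all carry the same matrix $Y$. Call a
polynomial in $Y$ {\em graphical} if it is a combination of such connected
graphs, of any loop orders, with coefficients polynomial in $N$. For integers
$a_i$ with $a_1+\cdots+a_c=0$, every Taylor term of positive degree of
\begin{equation}\label{bal}
\prod_{i=1}^c{\rm Tr}\,e^{a_iY}+\prod_{i=1}^c{\rm Tr}\,e^{-a_iY}
\end{equation}
is graphical. For $c=1$ there is nothing to prove, and for $c=2$ the expression
is twice the adjoint trace of $e^{a_1{\rm ad}Y}$.

For $c\ge3$, take a connected planar cubic graph without legs that has $c$ faces
and only one planar embedding up to mirror image. For $c=3$ the theta graph will
do. For $c\ge4$ we may use any three-connected one, by Whitney's theorem
\cite{Whitney}. Insert $e^{b\,{\rm ad}Y}$ on each line, with an integer $b$
depending on the line. The color factor is a signed sum over the cyclic orders at
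the vertices \cite{BN}. In each term, a face contributes ${\rm Tr}\,e^{aY}$, where
$a$ is the signed sum of the $b$'s around it. Each line is traversed once in each
direction, so the $a$'s add up to zero. Reversing all the cyclic orders changes
the signs of the $a$'s but not the sign of the term, because the number of
vertices is even. Since the dual graph is connected, the $b$'s can be chosen to
give the planar faces any prescribed values $a_i$ with zero sum. The two planar
terms then give (\ref{bal}), and all other terms have fewer faces. The claim
follows by induction on $c$.

We now choose the background
\begin{equation}
E=UE_0U^{-1}\,,\qquad E_0={\rm diag}(1,1,0,\ldots,0,-2)\,,
\end{equation}
and write $\langle\ \rangle$ for the average over $U\in U(N)$. Let $R_\ell$ be the
representation of highest weight $\ell E_0$. In terms of Schur functions its
character is \cite{Koike}
\begin{equation}
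\chi_\ell(g)=s_{(\ell,\ell)}(g)s_{(2\ell)}(g^{-1})
-s_{(\ell,\ell-1)}(g)s_{(2\ell-1)}(g^{-1})
+s_{(\ell-1,\ell-1)}(g)s_{(2\ell-2)}(g^{-1})\,.
\end{equation}
Expanding in power sums shows that $\chi_\ell(e^Y)+\chi_\ell(e^{-Y})$ is a
rational combination of expressions (\ref{bal}). The Taylor term
$\chi_\ell^{[m]}(Y)$ of $\chi_\ell(e^Y)$ is thus graphical for even $m\ge2$.
Weyl's formula gives
\begin{equation}
\dim R_\ell=\frac1{\ell+1}{N+\ell-1\choose\ell}{N+\ell-2\choose\ell}
{N+2\ell-1\choose2\ell}\prod_{i=1}^2
\frac{(N-i)(N-i+3\ell)}{(N-i+\ell)(N-i+2\ell)}\,.
\end{equation}
For $\ell\ge3$ this has a zero of order exactly three at $N=0$.

The highest weight vector of $R_\ell$ is $v^{\otimes\ell}$, where $v$ is that of
$R_1$. Schur orthogonality then gives
\begin{equation}
\frac{\chi_\ell(e^Y)}{\dim R_\ell}
=\left\langle\big(v^\dagger U^{-1}e^YUv\big)^\ell\right\rangle
=\left\langle\big(1+{\rm Tr}\,EY+O(Y^2)\big)^\ell\right\rangle\,.
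\end{equation}
The term of degree $m$ in $Y$ is a polynomial in $\ell$, with leading term
$\ell^m\langle({\rm Tr}\,EY)^m\rangle/m!$. Its $m$-th finite difference is
\begin{equation}\label{moment}
\big\langle({\rm Tr}\,EY)^m\big\rangle=\sum_{i=0}^m(-1)^{m-i}{m\choose i}
\frac{\chi^{[m]}_{3+i}(Y)}{\dim R_{3+i}}\,.
\end{equation}
For even $m\ge2$, therefore, $N^3\langle E^{\otimes m}\rangle$ is a combination of
connected graphs with $m$ legs, whose coefficients are rational functions of $N$
regular at $N=0$.

Next we construct traces from graphs with additional legs carrying $E$. Let $P_1$
and $P_2$ be the projectors on the eigenvalues $-2$ and $1$ of $E$. They have
ranks one and two, and they are polynomials in $E$. Put $Q=1-P_1$. The operator
${\rm ad}_E$ has eigenvalues $0,\pm1,\pm2,\pm3$, and the eigenvalues 2 and 3 occur
precisely on the matrices $QZP_1$. Hence $\Pi(Z)=QZP_1$ is a polynomial in
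${\rm ad}_E$ with rational coefficients and no constant term.

For any matrix $Z$, put $\hat Z=Z-{\rm Tr}(P_1Z)1$. On the range of $\Pi$, the
operator $\Pi\,{\rm ad}_Z$ is left multiplication by $Q\hat Z$. It follows that
\begin{eqnarray}
{\rm Tr}_{adj}\big(\Pi\,{\rm ad}_{Z_1}\cdots\Pi\,{\rm ad}_{Z_k}\big)
&=&{\rm Tr}\big(Q\hat Z_1\cdots Q\hat Z_k\big)\,,\nonumber\\
{\rm Tr}\big(Z_1\,\Pi\,{\rm ad}_{Z_2}\cdots\Pi\,{\rm ad}_{Z_{k-1}}\Pi Z_k\big)
&=&{\rm Tr}\big(P_1\hat Z_1Q\hat Z_2\cdots Q\hat Z_k\big)\,,\quad k\ge2\,.
\label{quark}
\end{eqnarray}
The left hand sides are combinations of rings and of chains, each with at least
one $E$ leg. Insert $1=P_1+Q$ between all neighbouring factors of
${\rm Tr}(\hat Z_1\cdots\hat Z_k)$. Since $P_1$ has rank one and
${\rm Tr}(P_1\hat Z)=0$, every nonzero term is a product of expressions
(\ref{quark}).

Let $\Phi(E;X_1,\ldots,X_n)$ be any polynomial in $N$ and in traces of words in
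$E$ and the $X_i$. Suppose that it is linear in each $X_i$ and vanishes when any
$X_i=1$. We may then replace $X_i$ by $\hat X_i$ and $E$ by $\hat E-2$. By
(\ref{quark}), $\Phi$ is a combination of graphs in which every connected
component has an $E$ leg.

In order to use (\ref{K}), we multiply $\Phi$ by one more such graph. Let
$\Pi'(Z)=P_2ZP_1$ be the projector on the eigenvalue 3 of ${\rm ad}_E$. Its range
is two-dimensional, and on the square of this range $t=1+\tau$. Therefore
\begin{equation}
\kappa={\rm Tr}\big[K(\Pi'\otimes\Pi')\big]=12(N+1)(N+2)\,.
\end{equation}
Write $\kappa\Phi=\sum_m\Phi_m$, where $\Phi_m$ collects the graphs with $m$ legs
carrying $E$. Graphs are unchanged by the reflection of all their legs, and the
average is invariant under $E\to E^T$. So $\langle\Phi_m\rangle$ has the sign
$(-1)^m$ under reflection of the $X_i$.

If $\langle\Phi\rangle$ is even under reflection, only even $m$ contribute to it,
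and we may use (\ref{moment}). The graphs in (\ref{moment}) are connected, and
they are attached to every component of $\Phi_m$. The resulting graphs are thus
connected, and they contain $K$. Clearing denominators, we obtain
\begin{equation}\label{transfer}
q(N)\,N^3\langle\Phi\rangle\in{\cal Z}\qquad
\mbox{for some polynomial $q$ with $q(0)\ne0$.}
\end{equation}

Taking $\Phi=x$, for $x\in{\cal U}$, would give (\ref{main}) with three powers of
$N$ in place of two. To gain one power, we look for a $\Phi$ with
\begin{equation}\label{pole}
\langle\Phi\rangle=\frac{u(N)}N\,x\,,
\end{equation}
where $u$ is rational, regular and nonzero at $N=0$. Every element of ${\cal U}$
is the sum of a totally antisymmetric element and of elements symmetric in some
pair of legs. It suffices to treat these two kinds.

Suppose that $x$ is symmetric in legs 1 and 2. Write $x={\rm Tr}\,X_1G(X_2)$,
suppressing the other legs. By decoupling, $G$ is traceless and vanishes when any
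of its arguments is 1. The matrix
\begin{equation}
F={\textstyle\frac12}\big[X_1G(X_2)+X_2G(X_1)-G(X_1\circ X_2)\big]
\end{equation}
then vanishes when any $X_i=1$, and ${\rm Tr}\,F=x$. Since
$\langle P_1\rangle=1/N$, the choice $\Phi={\rm Tr}(P_1F)$ gives (\ref{pole}).

Suppose next that $x$ is totally antisymmetric. By (\ref{shift}) it is a
polynomial in $N,\xi_3,\xi_5,\ldots$. We may take it to be a single
reflection-even monomial $\xi_ky$. Put $\Phi=\varphi_ky$, where
\begin{equation}
\varphi_k={\rm Tr}\big[P_2XP_2XP_2(X-\mu)^{k-2}\big]\,,\qquad
\mu={\textstyle\frac12}{\rm Tr}\,P_2X\,.
\end{equation}
This is invariant under shifts, because $X-\mu$ and $(P_2XP_2)^2$ are. Since
$(X-\mu)^{k-2}=X^{k-2}-\mu X^{k-3}$, we need two averages. They follow from the
standard formula \cite{CS}
\begin{eqnarray}
\big\langle T_\sigma(P_2Z_1,\ldots,P_2Z_m)\big\rangle
&=&\sum_{\rho\in S_m}\omega(\sigma\rho^{-1})\,T_\rho(Z_1,\ldots,Z_m)\,,\nonumber\\
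\omega(\rho)&=&\frac1{m!}\sum_\lambda\chi^\lambda(1)\chi^\lambda(\rho)\,r_\lambda\,,
\qquad r_\lambda=\frac{s_\lambda(1^2)}{s_\lambda(1^N)}\,,
\end{eqnarray}
where $\chi^\lambda$ are the characters of $S_m$. We label the values of $\omega$
by cycle type. Terms with more than one trace vanish here, because
${\rm Tr}\,X^{2j}=0$ and $\xi_1^2=0$.

For the arguments $X,X,X^{k-2}$, the two three-cycles give $\pm\xi_k$, so
\begin{equation}
\big\langle{\rm Tr}\,P_2XP_2XP_2X^{k-2}\big\rangle
=(\omega_{111}-\omega_3)\,\xi_k=r_{21}\,\xi_k=\frac{6\,\xi_k}{N(N^2-1)}\,.
\end{equation}
For the arguments $X,X,X,X^{k-3}$ with $k\ge5$, each of the six four-cycles $\rho$
gives $\pm\xi_k$, according to the cyclic order of the three odd arguments. For
three of them $\sigma\rho^{-1}$ is a transposition, and their signs are $+,+,-$.
For the other three it is a four-cycle, and their signs are $+,-,-$. Hence
\begin{equation}
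\big\langle{\rm Tr}(P_2X)\,{\rm Tr}(P_2XP_2XP_2X^{k-3})\big\rangle
=(\omega_{211}-\omega_4)\,\xi_k=\frac{r_{31}}4\,\xi_k
=\frac{6\,\xi_k}{N(N^2-1)(N+2)}\,.
\end{equation}
For $k=3$ this second term vanishes identically. Thus (\ref{pole}) holds, with
$u(0)=-6$ for $k=3$ and $u(0)=-9/2$ for $k\ge5$.

Equations (\ref{transfer}) and (\ref{pole}) give, for each $x\in{\cal U}$, a
polynomial $\tilde q$ with $\tilde q(0)\ne0$ and
$\tilde q(N)N^2x\in{\cal Z}$. We also have $N^{2n-3}x\in{\cal Z}$. The greatest
common divisor of $\tilde qN^2$ and $N^{2n-3}$ is $N^2$, so $N^2x\in{\cal Z}$.

It remains to make the loop order uniform. Let ${\cal A}$ be as in (\ref{main}),
and split (\ref{sun}) into the terms with $k\ge2n-3$ and the rest. The first part
lies in $W_L$ by (\ref{high}). It is divisible by $N^2$, because the
coefficients of $\bar T_\sigma$ have poles of order at most $n-1$. The second
part is therefore $N^2x$, where $x\in{\cal U}$ has weight less than $3n$. Such $x$
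form a finite-dimensional space that does not depend on $L$, so they all satisfy
$N^2x\in W_L$ beyond a common loop order.

This order is at most linear in $n$. The graphs $\Phi_m$ have $O(n)$ vertices, so
$m$ and $\ell$ are $O(n)$. The graphs used for $\chi_\ell$ have at most $4\ell$
faces. The common denominator in (\ref{moment}) has degree $O(n)$, since the
zeros of $\dim R_\ell$ are integers of size $O(\ell)$ and bounded multiplicity.
The same bound then holds for $\tilde q$ and for the polynomials that express
$N^2$ in terms of $\tilde qN^2$ and $N^{2n-3}$. This completes the proof of
(\ref{main}).

Some questions are left open. The identities of Sec.~III show that the condition
$A_0=0$ cannot be dropped from (\ref{main}). Section IV shows that the condition
$A_1=0$ can be dropped for $n\le6$, but we do not know whether this is so for all
$n$. Nor have we shown that (\ref{hook}), (\ref{alt}) and (\ref{psl}) exhaust the
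$N^0$ relations for $n\ge7$. Finally, we have not tried to find the best constant
$C$. At low orders there are additional relations, as the case $n=6$, $L=2$
already shows \cite{EN6}, and their classification for all $n$ is a separate
problem.

\end{document}
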